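# Surface waves with soluble surfactant: global stability at critical regularity, with or without surface diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tice and Wu proved that a periodic layer of viscous fluid carrying a soluble, diffusing surfactant is exponentially stable under small compatible perturbations in $H^2\times H^3\times H^2\times H^2$. We prove global well-posedness when the perturbation is small only in norms that scale like the supremum of the velocity, the surface slope and the concentrations. No compatibility condition on the stress is required. The estimates are uniform in the surface diffusivity, which may vanish, and the zero-diffusivity limit is uniform for all time. We also treat the infinite layer, where we obtain the optimal decay rate and the asymptotic profile.

## 1. Introduction

### 1.1. The model

Let $\Sigma$ be $\mathbb R^2$ or a torus with periods $L_1,L_2$. A star denotes horizontal components. A fluid of unit density and viscosity occupies $\Omega(t)=\{-h<y_3<\eta(t,y_*)\}$, with free surface $\Gamma(t)$. Put
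$$n=(-\nabla_*\eta,1),\qquad A=|n|,\qquad \nu=n/A,\qquad \mathbb Du=\nabla u+\nabla u^T .$$
The velocity $u$, pressure $p$, surface concentration $\tilde c(t,y_*)$ and bulk concentration $\tilde b$ satisfy
$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=0,\quad \operatorname{div}u=0,\quad \partial_t\tilde b+u\cdot\nabla\tilde b=\beta\Delta\tilde b&&\text{in }\Omega(t),\\
&(pI-\mathbb Du)\nu=\big(g\eta-\sigma(\tilde c)\operatorname{div}_*(\nabla_*\eta/A)\big)\nu-\nabla_\Gamma\sigma(\tilde c),\quad \partial_t\eta=u\cdot n&&\text{on }\Gamma(t),\\
&\partial_t\tilde c+u_*\cdot\nabla_*\tilde c+\tilde c\operatorname{div}_\Gamma u=\gamma\Delta_\Gamma\tilde c-\omega(\tilde c,\tilde b),\quad \beta\partial_\nu\tilde b=\omega(\tilde c,\tilde b)&&\text{on }\Gamma(t),\\
&u=0,\quad\partial_3\tilde b=0&&\text{on }y_3=-h .
\end{aligned}\tag{1}
$$

Fix $\beta,h>0$ and equilibrium concentrations $c_e,b_e>0$ with $\omega(c_e,b_e)=0$. We assume that $\sigma\in C^3$ and $\omega\in C^4$ near the equilibrium, and that at the equilibrium
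$$\sigma_e:=\sigma>0,\qquad \mu:=-\sigma'>0,\qquad k:=\partial_c\omega>0,\qquad \ell:=-\partial_b\omega/k>0.\tag{2}$$
All these conditions are used in [1]. There $k>0$ is inferred from the sign of $\omega$, but the example $\omega=(\tilde c-\tilde b)^3$ shows that it has to be assumed.

For gravity we assume only
$$g+\sigma_e\lambda_1>0,\tag{3}$$
where $\lambda_1=0$ on the plane and $\lambda_1=(2\pi/\max L_i)^2$ on the torus.

### 1.2. Previous results

To my knowledge, the best result for (1) is still that of Tice and Wu [1]. It assumes that $\Sigma$ is a torus, $g>0$ and $\gamma>0$. It gives global existence and exponential decay when $(u_0,\eta_0,\tilde c_0-c_e,\tilde b_0-b_e)$ is small in $H^2\times H^3\times H^2\times H^2$ and satisfies a compatibility condition on the tangential stress. The smallness threshold depends on $\gamma$. Kim and Tice [2] had proved the analogue for insoluble surfactant.

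For two-phase models with positive surface diffusivity, local well-posedness is proved in [3, 4], and the stability of equilibria is studied in [5]. The interfaces in [4] are smoother than $C^2$.

Without surfactant, global existence and algebraic decay in the infinite layer go back to Beale [7] and Beale–Nishida [8]. For low-regularity theory without surfactant, see [9, 10].

### 1.3. The result

We use the flattening map of [1]. Let $\Omega=\Sigma\times(-h,0)$, with coordinates $(x_*,z)$, and identify $\Sigma$ with the top boundary. Set
$$\mathcal Ew=e^{z|\nabla_*|}w,\qquad \phi=(1+z/h)\mathcal E\eta,\qquad \Phi=(x_*,z+\phi),\qquad J=1+\partial_z\phi .$$
From now on $u$, $p$ and $b=\tilde b-b_e$ are pulled back by $\Phi$, and $c=\tilde c-c_e$. Define the Piola velocity and the excess surfactant density by
$$v=(Ju_*,\,u_3-u_*\cdot\nabla_*\phi),\qquad m=A\tilde c-c_e+\int_{-h}^0Jb\,dz .$$
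Incompressibility becomes $\operatorname{div}v=0$, and the kinematic condition becomes $\partial_t\eta=v_3|_\Sigma$.

Let $P_0$ be the horizontal Fourier projection onto $|\xi|<1$. For $j\ge1$, let $P_j$ be the projection onto $2^{j-1}\le|\xi|<2^j$. For $\mathbf u=(u,\eta,c,b)$ put
$$\|w\|_{B^s_{2,1}}=\sum_j2^{js}\|P_jw\|_{L^2(\Sigma)},\qquad \|w\|_{\mathcal H}=\sum_j2^{j/2}\|P_jw\|_{H^1(\Omega)},$$
$$\|\mathbf u\|_{\mathcal B}=\|u\|_{\mathcal H}+\|\eta\|_{B^2_{2,1}}+\|c\|_{B^1_{2,1}}+\|b\|_{\mathcal H}.$$
Data are *admissible* if $\operatorname{div}v_0=0$ and $v_0=0$ on the bottom. On the torus we also require the usual volume and mass normalizations $\int\eta_0=\int m_0=0$.

**Theorem.** *Assume (2) and (3), and fix $\gamma_*<\infty$. There are $\varepsilon,\lambda,C>0$ such that the following holds for every $\gamma\in[0,\gamma_*]$ and all admissible data with $\|\mathbf u_0\|_{\mathcal B}\le\varepsilon$.*

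**(a)** *Problem (1) has a global strong solution, unique in the class $\mathbb E_\gamma$ of Section 2. It belongs to $C([0,\infty);\mathcal B)$, and any two such solutions satisfy*
$$\sup_{t\ge0}\|\mathbf u(t)-\mathbf u'(t)\|_{\mathcal B}\le C\|\mathbf u_0-\mathbf u_0'\|_{\mathcal B}.$$

**(b)** *On the torus, $\|\mathbf u(t)\|_{\mathcal B}\le Ce^{-\lambda t}\|\mathbf u_0\|_{\mathcal B}$.*

**(c)** *On the plane, $\|\mathbf u(t)\|_{\mathcal B}\to0$. If also $\eta_0,m_0\in L^1$, with no smallness in $L^1$, then $\|\mathbf u(t)\|_{\mathcal B}=O(t^{-1/2})$ and*
$$\big\|(\eta,m)(t)-e^{t\mathsf M\Delta_*}(\eta_0,m_0)\big\|_{L^2}=o(t^{-1/2}).$$
*Here*
$$\mathsf M=\begin{pmatrix}gh^3/3&\mu\vartheta h^2/2\\ c_egh^2/2&(c_e\mu h+\gamma)\vartheta+\beta(1-\vartheta)\end{pmatrix},\qquad\vartheta=\frac{\ell}{\ell+h}.$$
*The rate $t^{-1/2}$ is exact whenever $(\int\eta_0,\int m_0)\ne0$.*

**(d)** *For fixed data, $\sup_{t\ge0}\|\mathbf u^\gamma(t)-\mathbf u^0(t)\|_{\mathcal B}\to0$ as $\gamma\to0$.*

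**(e)** *For every $t\ge0$,*
$$\int_{t+1}^{t+2}\big(\|u\|_{H^2}^2+\|\eta\|_{H^3}^2+\|c\|_{H^2}^2+\|b\|_{H^2}^2\big)\,d\tau\le C\|\mathbf u(t)\|_{\mathcal B}^2 .$$

This improves [1] in four ways.

1. **Regularity.** The space $\mathcal B$ contains $H^{3/2+\delta}\times H^{2+\delta}\times H^{1+\delta}\times H^{3/2+\delta}$ for every $\delta>0$. No stress compatibility condition is imposed.
2. **Surface diffusion.** The case $\gamma=0$ is included, and the constants do not depend on $\gamma$.
3. **Geometry.** Periodicity is not needed, and the long-time behaviour in the infinite layer is determined.
4. **Gravity.** On the torus $g$ may be zero or negative, down to the threshold (3). This threshold is necessary for linear decay (Remark 5).

In the setting of [1], parts (b) and (e) show that our solutions satisfy the hypotheses of [1] at some positive time. The conclusions of [1] then apply to them from that time on.

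The word "critical" means that the top-order parts of the norms of $(u,\nabla_*\eta,c,b)$ scale like $L^\infty$. For $(u,\nabla_*\eta,c)$ this is the scaling of Stokes flow driven by capillary and Marangoni stresses. We do not claim that the velocity norm is critical for the Navier–Stokes scaling.

**Method.** At frequency $2^j$, the bulk unknowns relax in time $4^{-j}$, while $\eta$ and $c$ may need time $2^{-j}$. We handle the two scales by supplementing the usual $L^2$-in-time norms with norms on time windows of length $4^{-j}$.

Surface diffusion is replaced by the first-order damping produced by the Marangoni stress. This damping is familiar for flat interfaces in Stokes flow [11, 12]. We capture it by adding a cross term to the linearized energy of [1], in the spirit of [13, 14]. The Piola transform is used as in [7], and the dyadic time norms follow Chemin and Lerner [15].

**Standard tools.** Let $V$ be the space of solenoidal $H^1(\Omega)$ fields that vanish on the bottom, and let $a(v,\psi)=\frac12\int\mathbb Dv:\overline{\mathbb D\psi}$. We use the following facts.

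- *Korn's inequality* [6, 16]: $a(v,v)\gtrsim\|v\|_{H^1}^2$ for $H^1$ fields vanishing on the bottom. By Plancherel's theorem it holds uniformly at each frequency.
- *Elliptic regularity* [6, 16]: suppose $x\in V$ and $a(x,\psi)=\langle F,\psi\rangle$ for all $\psi\in V$, with $F\in L^2$. Then there is $q$ with $-\Delta x+\nabla q=F$, $(qI-\mathbb Dx)e_3|_\Sigma=0$, and $\|x\|_{H^2}+\|q\|_{H^1}\lesssim\|F\|_{L^2}$. We also use the classical $H^2$ estimate for the Robin–Neumann Laplacian on $\Omega$.
- *Lions' theorem* [17]: a bounded form satisfying Gårding's inequality on a Gelfand triple $\mathcal V\subset H\subset\mathcal V'$ yields a unique weak solution of the evolution problem, for data in $H$ and forcing in $L^2_t\mathcal V'$.

## 2. Function spaces

Let $I=(0,T)$ with $0<T\le\infty$. Implicit constants never depend on $T$, on $\gamma\in[0,\gamma_*]$, or on the frequency. The norm of a tuple is the sum of the norms of its entries. Set $\iota=1$ on the torus and $\iota=0$ on the plane.

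Define
$$\|w\|_{q,s}=\sum_j2^{js}\|P_jw\|_{L^q(I;L^2)},$$
$$[w]_j=\|w\|_{L^2(I;L^2)}+2^{j/2}\sup_t\|w\|_{L^2(I\cap(t,t+4^{-j});L^2)}.$$
Splitting a long window into short ones gives
$$[w]_j\le2^{|i-j|/2}[w]_i .\tag{4}$$

For functions on $I\times\Omega$, let $\|w\|_Z=\sum_j[P_jw]_j$ and
$$\|w\|_X=\|(w,\nabla w)\|_{\infty,1/2}+\|(\partial_tw,\nabla w,\nabla^2w)\|_Z+\iota\|w\|_Z .$$
The space $X^0$ is defined in the same way, with $\iota$ replaced by $1$.

For functions on $I\times\Sigma$, let
$$\|w\|_{X_\Sigma}=\|w\|_{\infty,1}+\|\nabla_*w\|_{2,1/2}+\|\partial_tw\|_{2,0}+\iota\|w\|_{2,0},$$
$$\|w\|_{Z_\gamma}=\sum_j(2^{-j}+\gamma)^{-1/2}\|P_jw\|_{L^2L^2}.$$
Thus
$$\|w\|_{2,0}\lesssim\|w\|_{Z_\gamma}\le\|w\|_{2,1/2},\qquad \gamma\|w\|_{Z_\gamma}\le\sqrt\gamma\,\|w\|_{2,0}.\tag{5}$$

The Banach space $\mathbb E_\gamma$ consists of all $U=(v,p,\eta,c,b)$ such that $\operatorname{div}v=0$, $\partial_t\eta=v_3|_\Sigma$, both $v$ and $\partial_zb$ vanish on the bottom, and the norm
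$$
\begin{aligned}
\|U\|_{\mathbb E_\gamma}={}&\|v\|_{X^0}+\|b\|_X+\|(p-g\mathcal E\eta,\nabla p)\|_Z\\
&+\|(\eta,\nabla_*\eta,c)\|_{X_\Sigma}+\sqrt\gamma\,\|\nabla_*c\|_{2,1}+\|\partial_tc\|_{Z_\gamma}
\end{aligned}
$$
is finite. Each dyadic block of $(v,\eta,c,b)$ is continuous in time with values in $\mathcal B$. The sum converges uniformly, so it is continuous too.

A *strong solution* is an element of $\mathbb E_\gamma$ for which $\Phi$ is a diffeomorphism and the pullback of (1) holds almost everywhere.

We often use Bernstein's inequalities and the trace inequality
$$\sup_z\|P_jw(\cdot,z)\|_{L^2(\Sigma)}\lesssim2^{-j/2}\|P_jw\|_{H^1(\Omega)}.\tag{6}$$

For bounded $\theta\in\mathbb R+H^1(\Sigma)$, put $\|\theta\|_{\mathcal M}=\|\theta\|_{L^\infty}+\|\nabla_*\theta\|_{L^2}$. If $\theta$ also depends on $(t,z)$, put $\|\theta\|_M=\sup_{t,z}\|\theta\|_{\mathcal M}$. Bernstein's inequality gives $B^1_{2,1}\subset\mathcal M$. Together with (6), this gives $X,X_\Sigma\subset M$.

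**Lemma 1.** *Multiplication by $\theta$ has norm $\lesssim\|\theta\|_M$ on $Z$, on $Z_\gamma$, and for the norms $\|\cdot\|_{q,s}$ with $0\le s\le\frac12$. On $\Sigma$ we also have $\|\theta w\|_{2,0}\lesssim\|\theta\|_{2,1}\|w\|_{\infty,0}$.*

*Proof.* At fixed $(t,z)$ we claim that
$$\|P_j(\theta P_iw)\|_{L^2(\Sigma)}\lesssim2^{-|i-j|}\|\theta\|_{\mathcal M}\|P_iw\|_{L^2(\Sigma)}.$$
This is clear for $|i-j|\le2$. If $j\ge i+3$, only the frequencies $|\xi|\ge2^{j-2}$ of $\theta$ contribute. That part of $\theta$ has $L^2$ norm $\lesssim2^{-j}\|\nabla_*\theta\|_{L^2}$, while $\|P_iw\|_{L^\infty}\lesssim2^i\|P_iw\|_{L^2}$. The case $i\ge j+3$ follows by duality.

The weights in question change by a factor of at most $2^{|i-j|/2}$ between blocks $i$ and $j$. For $Z$ this is (4). Summation proves the first assertion. The second follows in the same way, using Hölder's inequality in time. ∎

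Call a map $\mathcal Q$, defined near $0$, *quadratic* if $\mathcal Q(0)=0$ and
$$\|\mathcal Q(w)-\mathcal Q(w')\|\lesssim(\|w\|+\|w'\|)\|w-w'\|.$$
A bounded bilinear expression in two Lipschitz maps that vanish at $0$ is quadratic.

**Lemma 2.**

1. *$\|\nabla w\otimes\nabla w'\|_Z\lesssim\|w\|_X\|w'\|_X$.*
2. *Suppose $\Theta(0)=0$ and $\Theta'(0)=0$. If $\Theta\in C^4$, then $w\mapsto\Theta(w)$ is quadratic from $X$ to $X^0$, and on $\mathcal H$. If $\Theta\in C^3$, it is quadratic on $X_\Sigma$. Here $w$ may be vector valued. In particular, $\|ww'\|_{X^0}\lesssim\|w\|_X\|w'\|_X$.*
3. *$\|\mathcal Ew\|_X\lesssim\|w\|_{X_\Sigma}$. Moreover, $\|\nabla\phi\|_X+\|\partial_t\phi\|_M\lesssim\|U\|_{\mathbb E_\gamma}$ and $\|\nabla\phi\|_{\mathcal H}\lesssim\|\eta\|_{B^2_{2,1}}$.*

*Proof.* (1) Put $\alpha_i=\|P_iw\|_X$ and $\alpha_l'=\|P_lw'\|_X$. By symmetry it suffices to consider $\pi=P_j(\nabla P_iw\otimes\nabla P_lw')$ with $l\le i$. This vanishes unless $j\le i+1$. At each time, Bernstein's inequality and (6) give
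$$\|\pi\|_{L^2(\Omega)}\lesssim2^{\min(j,l)}\,2^{-i/2}\|\nabla P_iw\|_{H^1}\,2^{-l/2}\alpha_l'.$$
By (4),
$$[\pi]_j\lesssim2^{(i-j)/2}\,2^{\min(j,l)-i/2-l/2}\alpha_i\alpha_l'=2^{-|j-l|/2}\alpha_i\alpha_l'.$$
Now sum over $j,i,l$.

(2) By the chain rule, composition with a $C^2$ function is Lipschitz on small balls of $M$. This applies to $\Theta'$, and also to $\Theta''$ when $\Theta\in C^4$. We have
$$\Theta(w)-\Theta(w')=\int_0^1\Theta'(w'+s(w-w'))\,ds\;(w-w'),$$
$$\partial\Theta(w)=\Theta'(w)\partial w,\qquad \nabla^2\Theta(w)=\Theta'(w)\nabla^2w+\Theta''(w)(\nabla w,\nabla w).$$
Lemma 1 and part (1) give the quadratic bound in $X$. The same argument at a fixed time gives it in $\mathcal H$. For $X_\Sigma$ only first derivatives are needed, because $\|w\|_{\infty,1}\simeq\|(w,\nabla_*w)\|_{\infty,0}$.

To pass from $X$ to $X^0$ on the plane, it remains to bound block $0$ in $L^2L^2$. This follows from Hölder's inequality and Ladyzhenskaya's inequality, which gives
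$$\|w\|_{L^4(I\times\Omega)}^4\lesssim\sup_{t,z}\|w\|_{L^2(\Sigma)}^2\,\|\nabla_*w\|_{L^2L^2}^2\lesssim\|w\|_X^4 .$$
The product estimate follows from $\Theta(w,w')=ww'$ by homogeneity.

(3) We have $\|\mathcal EP_jw\|_{L^2(\Omega)}\lesssim2^{-j/2}\|P_jw\|_{L^2(\Sigma)}$, and each spatial derivative costs a factor $|\xi|$. This bounds the $L^\infty_t$ terms and the global $L^2_t$ terms. Since $[\,\cdot\,]_j\le2^{1+j/2}\|\cdot\|_{L^2L^2}$, it also bounds $\|\partial_t\mathcal Ew\|_Z$.

The remaining window terms involve at most two spatial derivatives. They are bounded by
$$C\,2^{j/2}\,2^{-j}\,2^{3j/2}\|P_jw\|_{L^\infty L^2}=C\,2^j\|P_jw\|_{L^\infty L^2}.$$

For $\phi$, use
$$\nabla\phi=(1+z/h)\,\mathcal E(\nabla_*\eta,|\nabla_*|\eta)+h^{-1}\mathcal E\eta\,e_3,\qquad\partial_t\phi=(1+z/h)\,\mathcal E(v_3|_\Sigma).$$
Here $\mathcal E(\nabla_*\eta,|\nabla_*|\eta)=\nabla\mathcal E\eta$ lies in $X\cap Z=X^0$, which is stable under multiplication by smooth functions of $z$. Finally, $\|v_3|_\Sigma\|_{\infty,1}\lesssim\|v\|_X$ by (6). ∎

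Boundary data will be measured in
$$\mathcal T=\{\partial_zw|_\Sigma:w\in X^0\},$$
with the quotient norm. By (6), $\|G\|_{2,1/2}\lesssim\|G\|_{\mathcal T}$.

At a fixed frequency $\xi$ we write
$$\kappa=|\xi|,\qquad r=(1+\kappa^2)^{1/2},\qquad \|w\|_q=\sum_{i\le q}r^{q-i}\|\partial_z^iw\|_{L^2(-h,0)}.$$
Fix a smooth function $\chi$ that equals $1$ near $z=0$ and vanishes for $z\le-h/2$.

**Lemma 3.**

1. *Each $G\in\mathcal T$ has a representative of comparable norm that vanishes on $\Sigma$ and near the bottom.*
2. *For $G_*\in\mathcal T^2$ there is a solenoidal $w\in X^0$, vanishing on $\Sigma$ and near the bottom, with $(\mathbb Dw)e_3|_\Sigma=(G_*,0)$ and $\|w\|_{X^0}\lesssim\|G_*\|_{\mathcal T}$.*
3. *We have*
$$\|\nabla w|_\Sigma\|_{\mathcal T}\lesssim\|w\|_X,\qquad\|w|_\Sigma\|_{\mathcal T}\lesssim\|w\|_{X^0},\qquad\|w|_\Sigma\,G\|_{\mathcal T}\lesssim\|w\|_X\|G\|_{\mathcal T}.$$

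*Proof.* An operator acting frequency by frequency is bounded on $X^0$ if it is uniformly bounded for $\|\cdot\|_q$, $q=0,1,2$. Multiplication by $\chi(rz)$ or by $rz\chi(rz)$ has this property.

The operator $\mathcal Kw=2(w(z)-w(z/2))$ maps $X$ to $X^0$, since $\|\mathcal Kw\|_{L^2}\lesssim\|\partial_zw\|_{L^2}$. On $\Sigma$ we have $\mathcal Kw=0$ and $\partial_z\mathcal Kw=\partial_zw$. Replacing a representative $w$ by $\chi(rz)\mathcal Kw$ proves (1).

For (2), let $w^1$ be this representative of $G_*$, and set
$$w_*=w^1-r\chi'(rz)\int_{-h}^0w^1\,dz,\qquad w_3=-i\xi\cdot\int_{-h}^zw_* .$$
Then $\int_{-h}^0w_*\,dz=0$, and the stated boundary values follow. All these functions are supported in $|z|\le h/(2r)$. The Cauchy–Schwarz inequality therefore gives $\|w\|_q\lesssim\|w^1\|_q$ for $q\le2$.

For (3), represent $\partial_zw|_\Sigma$ by $\mathcal Kw$. Represent $\nabla_*w|_\Sigma$ by $rz\chi(rz)\,r^{-1}\nabla_*w$, noting that $r^{-1}\nabla_*$ maps $X$ to $X^0$. Represent $w|_\Sigma$ by $zw$. Finally, if $w'$ represents $G$ and vanishes on $\Sigma$, then $ww'$ represents $w|_\Sigma G$, and Lemma 2 applies. ∎

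## 3. The linear problem

We look for $U\in\mathbb E_\gamma$ solving
$$
\begin{aligned}
&\partial_tv-\Delta v+\nabla p=F,\qquad \partial_tb-\beta\Delta b=f&&\text{in }\Omega,\\
&\partial_zv_*+\nabla_*v_3+\mu\nabla_*c=G_*,\qquad p-2\partial_zv_3-(g-\sigma_e\Delta_*)\eta=G_3&&\text{on }\Sigma,\\
&\beta\partial_zb-k(c-\ell b)=R&&\text{on }\Sigma,\\
&\partial_tc+c_e\operatorname{div}_*v_*-\gamma\Delta_*c+k(c-\ell b)=f_\Sigma&&\text{on }\Sigma .
\end{aligned}\tag{7}
$$

A *forcing* is a tuple $\mathcal F=(F,f,G,R,f_\Sigma,N,\Psi)$, where $N=P_0N$ and $\Psi=P_0\Psi$ are functions on $I\times\Sigma$ satisfying
$$P_0\Big(f_\Sigma+R+\int_{-h}^0f\,dz\Big)=\operatorname{div}_*\Psi-\partial_tN.\tag{8}$$
Its norm is
$$\|\mathcal F\|_{\mathbb F_\gamma}=\|(F,f)\|_Z+\|(G,R)\|_{\mathcal T}+\|f_\Sigma\|_{Z_\gamma}+\|N\|_{L^\infty L^2}+\|(N,\partial_tN,\Psi)\|_{L^2L^2}.$$

Condition (8) expresses conservation of surfactant. Indeed, solutions satisfy
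$$
\begin{gathered}
\partial_t\eta+\operatorname{div}_*\!\int v_*\,dz=0,\\
\partial_tP_0\Big(c+N+\int b\,dz\Big)+\operatorname{div}_*P_0\Big(c_ev_*|_\Sigma-\gamma\nabla_*c-\beta\!\int\nabla_*b\,dz-\Psi\Big)=0 .
\end{gathered}\tag{9}
$$

We call $Y=(v,\eta,c+N,b)$ the *state*. Let $\mathcal B_0$ consist of those $(v,\eta,c,b)\in\mathcal B$ with $v\in V$ and, on the torus, $\int_\Sigma\eta=\int_\Sigma c+\int_\Omega b=0$. By (9), a state that starts in $\mathcal B_0$ stays there.

**Proposition 4.** *For every $Y_0\in\mathcal B_0$ and every forcing $\mathcal F$, problem (7) has a unique solution $U\in\mathbb E_\gamma$ with $Y(0)=Y_0$. It satisfies*
$$\|U\|_{\mathbb E_\gamma}\lesssim K:=\|Y_0\|_{\mathcal B}+\|\mathcal F\|_{\mathbb F_\gamma}.$$

*Proof.* The system commutes with $P_j$, and all norms are $\ell^1$ sums over blocks. For $\mathcal T$ this follows by projecting a representative. It therefore suffices to treat one block $j$ and $T<\infty$, with uniform constants.

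We may also assume $N=0$. Taking $c+N$ as the new unknown replaces $(G_*,R,f_\Sigma,\Psi)$ by
$$(G_*+\mu\nabla_*N,\quad R-kN,\quad f_\Sigma+\partial_tN-\gamma\Delta_*N+kN,\quad\Psi-\gamma\nabla_*N).$$
This satisfies (8) with $N=0$. Its norm is $\lesssim K$ by Lemma 3, since the $z$-independent extension of $N$ lies in $X^0$.

**Step 1: a weak solution.** Put $\Lambda=g+\sigma_e\kappa^2$. In Fourier variables, the weak form of the momentum equation is
$$\langle\partial_tv,\psi\rangle+a(v,\psi)+\Lambda\eta\,\overline{\psi_3(0)}+\mu c\,i\xi\cdot\overline{\psi_*(0)}=\mathcal L(\psi),\tag{10}$$
$$\mathcal L(\psi)=\langle F,\psi\rangle+G_*\cdot\overline{\psi_*(0)}-G_3\overline{\psi_3(0)},$$
for solenoidal $\psi$ vanishing on the bottom. Add the equations for $\eta$ and $c$ and the weak form of the equation for $b$. This gives a bounded form on $P_j(V\times L^2\times L^2\times H^1)$.

Each coupling term is the product of a trace and an $L^2(\Sigma)$ function. Korn's and Young's inequalities thus give Gårding's inequality. Lions' theorem provides a unique weak solution. Its components $\eta$ and $c$ lie in $H^1(I;P_jL^2)$.

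**Step 2: regularity in the bulk.** We show that the solution is strong and that
$$\|v\|_{X^0}+\|b\|_X+\|(p-g\mathcal E\eta,\nabla p)\|_Z\lesssim K':=K+\|(\eta,\nabla_*\eta,c)\|_{X_\Sigma}.\tag{11}$$

First consider $x'+\mathcal Ax=\mathsf f$, where $\mathcal A\ge\alpha4^j$ is self-adjoint and $\alpha>0$. For $x(0)\in D(\mathcal A^{1/2})$ and square-integrable $\mathsf f$, the solution satisfies
$$\frac d{dt}\|\mathcal A^{1/2}x\|^2+\|x'\|^2+\|\mathcal Ax\|^2=\|\mathsf f\|^2 .$$
Hence
$$\|\mathcal A^{1/2}x(t)\|^2\le\|\mathcal A^{1/2}x(0)\|^2+\int_0^te^{-\alpha4^j(t-\tau)}\|\mathsf f\|^2d\tau\lesssim\|\mathcal A^{1/2}x(0)\|^2+2^{-j}[\mathsf f]_j^2 .$$
Integrating the identity over $I$ and over each window now yields
$$2^{j/2}\|\mathcal A^{1/2}x\|_{L^\infty_t}+[x']_j+[\mathcal Ax]_j\lesssim2^{j/2}\|\mathcal A^{1/2}x(0)\|+[\mathsf f]_j.\tag{12}$$

By Lemmas 2 and 3, $\|(\nabla_*c,\Delta_*\eta)\|_{\mathcal T}\lesssim K'$. Let $w$ be the solenoidal lifting of $G_*-\mu\nabla_*c$. Let $w'$ represent $G_3-\sigma_e\Delta_*\eta$, and put $\pi=g\mathcal E\eta+\partial_zw'$. The pair $(w,\pi)$ satisfies both stress conditions in (7).

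Therefore $v-w$ is the weak solution of the stress-free Stokes problem with force $F-\partial_tw+\Delta w-\nabla\pi$. This force has $Z$ norm $\lesssim K'$. By Korn's inequality, the operator defined by $a$ on $P_jV$ satisfies $\mathcal A\gtrsim4^j$. Estimate (12) and elliptic regularity give (11) for $v$ and $p$.

For $b$, put $\check c=c$ if $j=0$, and $\check c=\chi(z)\mathcal Ec$ if $j\ge1$. Then $\|\check c\|_X\lesssim K'$. Let $w$ now represent $R/\beta-\partial_z\check c|_\Sigma/\ell$ as in Lemma 3(1). The function $x=b-\check c/\ell-w$ solves a heat equation with force of $Z$ norm $\lesssim K'$. Its boundary conditions are $\beta\partial_zx+k\ell x=0$ on $\Sigma$ and $\partial_zx=0$ on the bottom.

The associated form $\beta\|\nabla x\|^2+k\ell\|x|_\Sigma\|^2$ is equivalent to $\|x\|_{H^1}^2$. Thus (12) applies again and completes the proof of (11).

**Step 3: the surface unknowns.** By Step 2 we may compute at almost every fixed frequency $\xi$. We omit hats and write $\|\cdot\|=\|\cdot\|_0$. At $\xi=0$ on the torus, (9) gives $\eta=0$ and $c+\int b\,dz=0$. At all other frequencies, (3) gives $\Lambda\simeq r^2$.

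Define
$$E=\|v\|^2+\Lambda|\eta|^2+\frac\mu{c_e}\big(|c|^2+\ell\|b\|^2\big),$$
$$D=a(v,v)+\frac\mu{c_e}\Big(\gamma\kappa^2|c|^2+\ell\beta\big(\|\partial_zb\|^2+\kappa^2\|b\|^2\big)+k|c-\ell b(0)|^2\Big),$$
$$d=\kappa^2/r,\qquad y^2=r^2|\eta|^2+|c|^2,\qquad\widetilde D=D+dy^2 .$$
Korn's inequality and the fundamental theorem of calculus give
$$\|v\|_1+\|\ell b-c\|\lesssim D^{1/2}.\tag{13}$$
Consequently
$$\widetilde D\gtrsim\min(1,\kappa^2)E\ \text{ on the plane},\qquad\widetilde D\gtrsim E\ \text{ on the torus}.\tag{14}$$
For the zero mode on the torus, we used $(\ell+h)c=-\int(\ell b-c)\,dz$.

Test (10) with $v$. Test the equations for $c$ and $b$ with $\mu c/c_e$ and $\mu\ell b/c_e$. The Marangoni terms cancel, and we obtain
$$\tfrac12E'+D=\operatorname{Re}\Big(\mathcal L(v)+\frac\mu{c_e}\mathcal I\Big),\qquad \mathcal I=f_\Sigma\bar c+\ell R\,\overline{b(0)}+\ell\langle f,b\rangle.\tag{15}$$

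Put
$$\mathfrak f=\|F\|+\|f\|+r^{1/2}(|G|+|R|)+(r^{-1}+\gamma)^{-1/2}|f_\Sigma|+|\Psi|.$$
The trace inequality gives $|\mathcal L(\psi)|\lesssim r^{-1}\mathfrak f\|\psi\|_1$. We also have
$$|\mathcal I|\lesssim r^{-1}\mathfrak f\,\widetilde D^{1/2}.$$
For $\kappa\ge1$, this holds because $\widetilde D\gtrsim(r+\gamma r^2)|c|^2+\|b\|_1^2$. For $\kappa<1$, it follows from (13) and the identity, due to (8),
$$\mathcal I=i\xi\cdot\Psi\,\bar c+R\,\overline{(\ell b(0)-c)}+\langle f,\ell b-c\rangle .$$

To produce the missing dissipation $dy^2$, test (10) with
$$\psi=(i\xi\,\partial_z\zeta,\ \kappa^2\zeta),\qquad\zeta=r^{-1}\chi(rz)(\eta+zc).$$
This field is solenoidal. The two boundary terms on the left of (10) add up to
$$d\,(\Lambda|\eta|^2+\mu|c|^2)\simeq dy^2.$$
Moreover, $r\|\psi\|\le\|\psi\|_1\lesssim d^{1/2}y$. The equations for $\eta$ and $c$ give
$$\|\partial_t\psi\|\lesssim r^{-1/2}\big(r|\partial_t\eta|+|\partial_tc|\big)\lesssim r^{1/2}D^{1/2}+r^{-1/2}|f_\Sigma|,$$
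where we used $\gamma\le\gamma_*$. Since $\|v\|\lesssim r^{-1}D^{1/2}$, Young's inequality yields
$$\frac d{dt}\operatorname{Re}\langle v,\psi\rangle+\alpha\,dy^2\le C\big(D+r^{-2}\mathfrak f^2\big)$$
for some $\alpha>0$.

Also $|\langle v,\psi\rangle|\lesssim E$. For a small fixed $\delta>0$, the functional $\widetilde E=E+\delta\operatorname{Re}\langle v,\psi\rangle$ therefore satisfies, with a smaller $\alpha$,
$$\widetilde E\simeq E,\qquad\widetilde E'+\alpha\widetilde D\le Cr^{-2}\mathfrak f^2.\tag{16}$$

Multiply by $r^2\simeq4^j$ and integrate in $t$ and over the block. This gives
$$4^j\Big(\sup_t\int E\,d\xi+\iint\widetilde D\,d\xi\,dt\Big)\lesssim K^2 .$$
Each of the following quantities is thus $\lesssim K$:
$$\|(\eta,\nabla_*\eta,c)\|_{\infty,1},\qquad\|\nabla_*(\eta,\nabla_*\eta,c)\|_{2,1/2},\qquad\iota\|(\eta,\nabla_*\eta,c)\|_{2,0},$$
$$\sqrt\gamma\,\|\nabla_*c\|_{2,1},\qquad\|v|_\Sigma\|_{2,3/2},\qquad\|c-\ell b|_\Sigma\|_{2,1}.$$
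The equations for $\eta$ and $c$, with (5), then bound $\|\partial_t(\eta,\nabla_*\eta)\|_{2,0}$ and $\|\partial_tc\|_{Z_\gamma}$. Hence $K'\lesssim K$, and (11) finishes the proof. ∎

**Remark 5.** Suppose (3) fails on the torus. Take zero forcing, $\eta_0=\cos(\xi\cdot x_*)$ with $|\xi|^2=\lambda_1$, and all other data zero. If $\Lambda=0$, this is a steady solution. If $\Lambda<0$, then (15) gives $\Lambda|\eta(t)|^2\le E(t)\le\Lambda|\eta_0|^2$. In both cases the linear solution does not decay.

## 4. The nonlinear terms

For $i=1,2,3$, put $\partial_i^\phi=\partial_i-J^{-1}\partial_i\phi\,\partial_z$, and define $\nabla^\phi,\Delta^\phi,\mathbb D^\phi$ accordingly. Let $\tau_i=e_i+\partial_i\eta\,e_3$ for $i=1,2$. With $\nabla\Phi$ the Jacobian matrix, put
$$\mathsf B=J(\nabla\Phi)^{-1}(\nabla\Phi)^{-T},\qquad\mathsf C=AI-A^{-1}\nabla_*\eta\otimes\nabla_*\eta .$$

Differentiating the kinematic condition gives $\partial_tA+\operatorname{div}_*(Au_*)=A\operatorname{div}_\Gamma u$. The surfactant equations are therefore equivalent to
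$$\partial_t(Jb)+\operatorname{div}\big((v-\partial_t\phi\,e_3)b\big)=\beta\operatorname{div}(\mathsf B\nabla b),\qquad\beta(\mathsf B\nabla b)_3|_\Sigma=A\omega,$$
$$\partial_t(A\tilde c)+\operatorname{div}_*(A\tilde c\,u_*)=\gamma\operatorname{div}_*(\mathsf C\nabla_*c)-A\omega .$$
Introduce
$$Q=\beta(\mathsf B-I)\nabla b-(v-\partial_t\phi\,e_3)b,\qquad Q^\Sigma=c_ev_*-A\tilde c\,u_*+\gamma(\mathsf C-I)\nabla_*c,$$
$$\rho=A\omega(\tilde c,\tilde b)-k(c-\ell b).$$

Take the components of the stress condition along $\tau_1,\tau_2$ and $\nu$. Then (1) becomes (7), with the forcing $\mathcal N_\gamma(U)$ given by
$$
\begin{aligned}
F&=(\partial_t-\Delta)(v-u)+(\Delta^\phi-\Delta)u+J^{-1}\partial_t\phi\,\partial_zu-u\cdot\nabla^\phi u+(\nabla-\nabla^\phi)p,\\
G_i&=(\mathbb Dv)_{i3}-\tau_i\cdot(\mathbb D^\phi u)\nu+\partial_i\big(\sigma(\tilde c)-\sigma_e+\mu c\big),\qquad i=1,2,\\
G_3&=\nu\cdot(\mathbb D^\phi u)\nu-2\partial_zv_3-\sigma(\tilde c)\operatorname{div}_*(\nabla_*\eta/A)+\sigma_e\Delta_*\eta,\\
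f&=-\partial_t\big((J-1)b\big)+\operatorname{div}Q,\qquad R=\rho-Q_3|_\Sigma,\\
f_\Sigma&=-\partial_t\big((A-1)\tilde c\big)+\operatorname{div}_*Q^\Sigma-\rho,\\
N&=P_0\Big((A-1)\tilde c+\int(J-1)b\,dz\Big),\qquad\Psi=P_0\Big(Q^\Sigma+\int Q_*\,dz\Big).
\end{aligned}
$$
On the bottom, $v$, $\phi$ and $\partial_zb$ vanish, so $Q_3=0$ there. Thus (8) holds for every small $U\in\mathbb E_\gamma$, whether or not $U$ is a solution.

**Proposition 6.** *The map $\mathcal N_\gamma:\mathbb E_\gamma\to\mathbb F_\gamma$ is quadratic, uniformly in $\gamma$ and $T$.*

*Proof.* Put $W=(v,\nabla\phi,\mathcal Ec,b)$. By Lemma 2, $\|W\|_X\lesssim\|U\|_{\mathbb E_\gamma}$. Note that $\nabla_*\eta=\nabla_*\phi|_\Sigma$.

*Bulk terms.* The difference $u-v$ is a smooth function of $W$ vanishing to second order. It is quadratic in $X^0$, which handles $(\partial_t-\Delta)(v-u)$. Since $\operatorname{div}v=0$,
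$$f=-(J-1)\partial_tb-(v-\partial_t\phi\,e_3)\cdot\nabla b+\beta\operatorname{div}\big((\mathsf B-I)\nabla b\big).$$
Every remaining term of $F$ and $f$ has one of two forms:

- a coefficient that is Lipschitz in $M$ and vanishes at $U=0$, multiplying one of $\partial_tb,\nabla W,\nabla^2W,\nabla p\in Z$;
- a smooth function of $W$ multiplying $\nabla W\otimes\nabla W$.

Both are quadratic in $Z$ by Lemmas 1 and 2.

*Boundary terms.* The function $\rho$ is the trace of a $C^4$ function of $W$ vanishing to second order. It is quadratic in $\mathcal T$ by Lemmas 2 and 3.

The viscous terms in $G$, the term $\operatorname{div}_*(\nabla_*\eta/A)-\Delta_*\eta$, and $Q_3|_\Sigma=\beta((\mathsf B-I)\nabla b)_3$ are sums of traces of terms $\Theta(W)\nabla W$, with $\Theta$ smooth and $\Theta(0)=0$. They are quadratic in $\mathcal T$ by Lemma 3(3).

The function $\sigma(\tilde c)-\sigma_e+\mu c$ is quadratic in $X_\Sigma$. After extending it by $\mathcal E$, Lemma 3(3) handles both its gradient and the product $(\sigma(\tilde c)-\sigma_e)\operatorname{div}_*(\nabla_*\eta/A)$.

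*The surface source.* The terms $\rho$ and $\operatorname{div}_*(c_ev_*-A\tilde cu_*)$ are quadratic in $\mathcal T\subset Z_\gamma$, as above. Lemma 1 handles
$$\partial_t\big((A-1)\tilde c\big)=(A-1)\partial_tc+\tilde cA^{-1}\nabla_*\eta\cdot\nabla_*v_3 .$$
For the diffusion term, (5), the product rule and both parts of Lemma 1 give
$$\gamma\big\|\operatorname{div}_*\big((\mathsf C-I)\nabla_*c\big)\big\|_{Z_\gamma}\lesssim\|\mathsf C-I\|_{\infty,1}\,\sqrt\gamma\,\|\nabla_*c\|_{2,1}.\tag{17}$$
This estimate is bilinear in $\mathsf C-I$ and $c$, and $\mathsf C-I$ is quadratic in $X_\Sigma$.

*The terms $N$ and $\Psi$.* The function $(J-1)b$ is quadratic in $X^0$. The function $(A-1)\tilde c$ is the trace of such a function, and its time derivative was just estimated. This handles $N$.

Each term of $\Psi$ comes from a coefficient, Lipschitz in $L^\infty$ and vanishing at $U=0$, multiplying one of $v$, $v|_\Sigma$, $\nabla b$, $\nabla_*c$. All four lie in $L^2L^2$. ∎

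## 5. Proof of (a), (d) and (e)

By Lemma 2, the map $\mathbf u\mapsto Y=(v,\eta,c+N,b)$ is the identity plus a quadratic map on $\mathcal B$. It is therefore bi-Lipschitz near $0$. Since
$$P_0\Big(c+N+\int b\,dz\Big)=P_0m,$$
it sends admissible data to some $Y_0\in\mathcal B_0$.

### Proof of (a)

Map $U$ to the solution of (7) with forcing $\mathcal N_\gamma(U)$ and initial state $Y_0$. By Propositions 4 and 6, this is a contraction on a ball of radius $C\varepsilon$ in $\mathbb E_\gamma$, with $T=\infty$.

The fixed point has the prescribed values of $v,\eta,b$ at $t=0$. Its surface concentration satisfies
$$c(0)-c_0=-P_0\big((A(0)-1)(c(0)-c_0)\big).$$
Since $A(0)-1$ is small in $L^\infty$, we get $c(0)=c_0$. Moreover, $\nabla\phi$, $c$ and $b$ are continuous and uniformly small. Hence $\Phi$ is a $C^1$ diffeomorphism and the concentrations are positive.

The same two propositions apply on $(\tau,\infty)$, for any $\tau\ge0$. For two small solutions they give
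$$\|U-U'\|_{\mathbb E_\gamma(\tau,\infty)}\lesssim\|Y(\tau)-Y'(\tau)\|_{\mathcal B}.\tag{18}$$
This includes the case $U'=0$, and it proves the Lipschitz estimate in (a).

For uniqueness, let $U$ be any strong solution on $(0,T)$ with the same data. Put $\mathfrak n(t)=\|U\|_{\mathbb E_\gamma(0,t)}$. By dominated convergence over the blocks, $\mathfrak n$ is continuous and $\mathfrak n(0+)\lesssim\varepsilon$. As long as $\mathfrak n$ is small, it satisfies $\mathfrak n\le C\varepsilon+C\mathfrak n^2$. It therefore stays $O(\varepsilon)$, and the contraction estimate gives uniqueness. ∎

### Proof of (d)

Choose integers $l=l(\gamma)\to\infty$ with $\gamma2^l\to0$. Put $\Pi=\sum_{j\le l}P_j$ and $\widetilde U=\Pi U^0$. Then $\widetilde U\to U^0$ in $\mathbb E_0$, and
$$\sqrt\gamma\,\|\nabla_*\Pi c^0\|_{2,1}\le(\gamma2^l)^{1/2}\|U^0\|_{\mathbb E_0}\to0.\tag{19}$$
In particular, $\|\widetilde U\|_{\mathbb E_\gamma}\lesssim\varepsilon$.

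The function $\widetilde U$ solves (7) with diffusivity $\gamma$, initial state $\Pi Y_0$, and forcing $\Pi\mathcal N_0(U^0)+\mathcal F^\gamma$. The only nonzero entries of $\mathcal F^\gamma$ are
$$f_\Sigma=-\gamma\Delta_*\Pi c^0,\qquad\Psi=-\gamma\nabla_*P_0c^0.$$
By (5), (17) and (19), both $\mathcal F^\gamma$ and $\mathcal N_\gamma(\widetilde U)-\mathcal N_0(\widetilde U)$ have $\mathbb F_\gamma$ norm tending to $0$. Also $\Pi\mathcal N_0(U^0)-\mathcal N_0(\widetilde U)\to0$ in $\mathbb F_0$, whose norm dominates that of $\mathbb F_\gamma$.

Propositions 4 and 6 now give
$$\|U^\gamma-\widetilde U\|_{\mathbb E_\gamma}\le o(1)+C\varepsilon\|U^\gamma-\widetilde U\|_{\mathbb E_\gamma}.$$
Absorbing the last term proves (d). ∎

### Proof of (e)

The bounds for $u$, for $b$ and for block $0$ follow from (18). The definition of $\mathbb E_\gamma$ and (18) also give
$$\int_t^{t+1}\sum_i2^{i/2}\|P_iY(\tau)\|_{\mathcal B}\,d\tau\lesssim\|Y(t)\|_{\mathcal B}.$$
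Choose $t_1\in(t,t+1)$ at which the integrand obeys this bound.

For $j\ge1$, apply (18) from time $t_1$ to $U$ and its translates by $2^{-j}e_1$ and $2^{-j}e_2$. On block $j$ we have $\sum_{q=1}^2|e^{\sqrt{-1}\,2^{-j}\xi_q}-1|^2\gtrsim1$. Therefore
$$2^{j/2}\|P_j\nabla_*(\nabla_*\eta,c)\|_{L^2(t_1,\infty;L^2)}\lesssim\sum_i\min(1,2^{i-j})\|P_iY(t_1)\|_{\mathcal B}.$$
Multiply by $2^{j/2}$ and sum over $j$, using $\sum_j2^{j/2}\min(1,2^{i-j})\lesssim2^{i/2}$. This bounds the high frequencies of $\eta$ in $L^2H^3$ and those of $c$ in $L^2H^2$. ∎

## 6. Long-time behaviour

Let $S(t)$ be the solution operator of (7) on $\mathcal B_0$ with zero forcing. It is uniformly bounded by Proposition 4. Propositions 4 and 6, together with (18), give
$$\sup_{t\ge\tau}\|Y(t)-S(t-\tau)Y(\tau)\|_{\mathcal B}\lesssim\|Y(\tau)\|_{\mathcal B}^2.\tag{20}$$

We first pass from decay of the energy $E$ to decay in $\mathcal B$. For an unforced linear solution,
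$$\|P_jY\|_{\mathcal B}^2\lesssim4^j\int_{\text{block }j}(E+D)\,d\xi,\qquad\int_{t-1}^t(E+D)\,d\tau\le2E(t-1).$$
Choose a time in $(t-1,t)$ at which the frequency integral is at most its time average, and use the boundedness of $S$. This gives
$$\|P_jS(t)Y_0\|_{\mathcal B}^2\lesssim4^j\int_{\text{block }j}E(t-1)\,d\xi\qquad(t\ge1).\tag{21}$$
By (14) and (16), all blocks decay at a uniform exponential rate, except block $0$ on the plane.

### Proof of (b)

On the torus we have shown that $\|S(t)\|\le Ce^{-\alpha t}$. By (20),
$$\|Y(\tau+T_0)\|_{\mathcal B}\le(Ce^{-\alpha T_0}+C\varepsilon)\|Y(\tau)\|_{\mathcal B}\le\tfrac12\|Y(\tau)\|_{\mathcal B}$$
for $T_0$ large and $\varepsilon$ small. Iteration and (18) prove (b). ∎

### Low frequencies on the plane

For a state $Y=(v,\eta,c,b)$, put $\mathsf y(Y)=(\hat\eta,\ \hat c+\int\hat b\,dz)$.

The matrix $\mathsf M$ has positive entries, and its determinant is at least $gc_e\mu\vartheta h^4/12$. A diagonal matrix independent of $\gamma$ conjugates it to a symmetric positive definite matrix. Hence $|e^{-t\mathsf M}|\lesssim e^{-2\lambda t}$ for small $\lambda>0$.

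**Lemma 7.** *For unforced linear solutions, $\kappa<1$, and $\lambda>0$ small enough,*
$$|\mathsf y(t)-e^{-t\kappa^2\mathsf M}\mathsf y(0)|\lesssim\kappa\,e^{-\lambda\kappa^2t}E(0)^{1/2}.\tag{22}$$
*Moreover,*
$$\|S(t)Y_0\|_{\mathcal B}\lesssim e^{-\lambda t}\|Y_0\|_{\mathcal B}+\big\|e^{-\lambda\kappa^2t}\big(|\mathsf y(0)|+\kappa E(0)^{1/2}\big)\big\|_{L^2(\kappa<1)}.\tag{23}$$

*Proof.* By (14) and (16),
$$e^{2\lambda\kappa^2t}E(t)+\int_0^te^{2\lambda\kappa^2\tau}\widetilde D\,d\tau\lesssim E(0).\tag{24}$$

Test (10) with $\psi=(i\xi\zeta',\kappa^2\zeta)$, where $\zeta$ is now a fixed real polynomial with $\zeta(-h)=\zeta'(-h)=0$. This gives
$$\int_{-h}^0i\xi\cdot\partial_zv_*\,\zeta''\,dz=\kappa^2\big(g\zeta(0)\eta+\mu\zeta'(0)c\big)+\partial_t\langle v,\psi\rangle+O(\kappa^2\widetilde D^{1/2}).$$
We make two choices of $\zeta$.

- If $\zeta''=1$, the left side is $i\xi\cdot v_*(0)$, and $(\zeta(0),\zeta'(0))=(h^2/2,\,h)$.
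- If $\zeta''=-z$, the left side is $\int i\xi\cdot v_*\,dz$, and $(\zeta(0),\zeta'(0))=(h^3/3,\,h^2/2)$.

By (13), $c=\vartheta\mathsf y_2+O(D^{1/2})$ and $\int b\,dz=(1-\vartheta)\mathsf y_2+O(D^{1/2})$. Substituting these relations into (9) yields
$$(\partial_t+\kappa^2\mathsf M)(\mathsf y+\mathsf z)=O(\kappa^2\widetilde D^{1/2}),\qquad|\mathsf z|\lesssim\kappa\|v\|,$$
where $\mathsf z$ collects the terms $\langle v,\psi\rangle$. By Cauchy–Schwarz and (24),
$$\kappa^2\int_0^te^{-2\lambda\kappa^2(t-\tau)}\widetilde D^{1/2}d\tau\lesssim\kappa\,e^{-\lambda\kappa^2t}E(0)^{1/2}.$$
Duhamel's formula now gives (22).

Next, (13) implies $E\lesssim D+|\mathsf y|^2$. Since $E'=-2D$, we have $E'+4\lambda E\le C|\mathsf y|^2$ for small $\lambda$. Inserting (22) gives
$$E(t)\lesssim e^{-4\lambda t}E(0)+e^{-2\lambda\kappa^2t}\big(|\mathsf y(0)|^2+\kappa^2E(0)\big).$$
Together with (21), this proves (23). ∎

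### Proof of (c)

Put
$$t_j=2^j-1,\qquad a_j=\|Y(t_j)\|_{\mathcal B}\lesssim\varepsilon,\qquad\mathsf R_j=Y(t_{j+1})-S(2^j)Y(t_j).$$
By (20), $\|\mathsf R_j\|_{\mathcal B}\lesssim a_j^2$.

Consider the difference between $U$ and the unforced linear solution started from $Y(t_j)$. It has zero initial state and satisfies (9), with fluxes of $L^2L^2$ norm $\lesssim a_j^2$. Integrating (9) over $(t_j,t_{j+1})$ gives
$$\|\kappa^{-1}\mathsf y(\mathsf R_j)\|_{L^2(\kappa<1)}\lesssim2^{j/2}a_j^2 .$$
By (23) and the boundedness of $S$,
$$\|S(t-t_{j+1})\mathsf R_j\|_{\mathcal B}\lesssim2^{j/2}a_j^2(1+t)^{-1/2}\qquad(t\ge t_{j+1}).\tag{25}$$
For fixed $j$ the left side is in fact $o(t^{-1/2})$. This follows by dominated convergence, since $t^{1/2}\kappa e^{-\lambda\kappa^2t}$ is bounded and tends to zero pointwise.

For $t_l\le t\le t_{l+1}$, telescoping and (20) give
$$Y(t)=S(t)Y_0+\sum_{j<l}S(t-t_{j+1})\mathsf R_j+O_{\mathcal B}(a_l^2).\tag{26}$$
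The last term is absent at $t=t_l$. Hence
$$a_l\le\|S(t_l)Y_0\|_{\mathcal B}+C\sum_{j<l}2^{(j-l)/2}a_j^2.\tag{27}$$
By (23), $S(t)Y_0\to0$. Thus $\limsup a_l\le C\varepsilon\limsup a_l$, so $a_l\to0$. With (18), this proves $\|\mathbf u(t)\|_{\mathcal B}\to0$.

Now suppose $\eta_0,m_0\in L^1$. On $\kappa<1$, the function $\mathsf y(Y_0)=(\hat\eta_0,\hat m_0)$ is bounded. So (23) gives $\|S(t)Y_0\|_{\mathcal B}\le C_0(1+t)^{-1/2}$, with $C_0$ depending on the data. The discrete Gronwall inequality applied to (27) yields
$$2^{l/2}a_l\le C_0\prod_{j<l}(1+Ca_j).$$
For small $\varepsilon$, the right side is at most $C_02^{l/4}$. Therefore $\sum a_j<\infty$, and the product is bounded. Hence $a_l=O(2^{-l/2})$, and (18) gives $\|\mathbf u(t)\|_{\mathcal B}=O(t^{-1/2})$.

It follows that $\sum_j2^{j/2}a_j^2<\infty$. Dominated convergence in (26), using (25), gives
$$\|Y(t)-S(t)Y_0\|_{\mathcal B}=o(t^{-1/2}).$$
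By (22) and the exponential decay of high frequencies,
$$\big\|\mathsf y(S(t)Y_0)-e^{-t\kappa^2\mathsf M}(\hat\eta_0,\hat m_0)\big\|_{L^2}=o(t^{-1/2}).$$
Also $(\hat\eta,\hat m)(t)-\mathsf y(Y(t))$ is quadratic in $\mathbf u(t)$, so its $L^2$ norm is $O(t^{-1})$. These three estimates prove the asymptotic formula.

Finally, rescaling $\xi$ shows that
$$t^{1/2}\big\|e^{-t\kappa^2\mathsf M}(\hat\eta_0,\hat m_0)\big\|_{L^2}\longrightarrow\big\|e^{-\kappa^2\mathsf M}(\hat\eta_0(0),\hat m_0(0))\big\|_{L^2}.$$
The limit is positive when $(\int\eta_0,\int m_0)\ne0$. Since $\|(\eta,m)\|_{L^2}\lesssim\|\mathbf u\|_{\mathcal B}$, the rate is then exact. ∎
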